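\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\def\real{\mathbb{R}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\on{^{(n)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of well-posedness for\\ degenerate diffusion with Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gavioli and Krej\v c\'{\i} proved that the porous medium model $G[u]_t-\Delta u=h$ with a convexifiable Preisach operator $G$ has a unique strong global solution. We give a short proof of their theorem. The convexifying function enters only a pointwise inequality between two consecutive hysteresis slopes, and never a test function. One estimate then yields $u_t\in L^2$ in every space dimension, which is more than the original statement, and a variant of it yields $u_t\in L^3$ in dimension one.
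\end{abstract}

\section*{Introduction}

This note is concerned with the way in which convexity is used in degenerate PDEs with hysteresis. We show that it is simpler to treat a convexifiable operator as convex up to an error than to convexify it, because the error is already controlled by the basic energy estimate.

We work with the model of unsaturated flow studied in \cite{GK1},
\begin{equation}\label{pde}
s_t-\Delta u=h,\quad s=G[u] \quad\mbox{in } Q:=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\real^N$ is a bounded domain, $u$ is the pressure, $s$ is the saturation, $h$ is a source, and $G$ is a Preisach operator. With $\nu$ denoting the outward normal, the initial and boundary conditions are
\begin{equation}\label{ibc}
u(\cdot,0)=u^0\ \mbox{ in }\Omega,\qquad -\nabla u\cdot\nu=b\,(u-u^*)\ \mbox{ on }\partial\Omega\times(0,T).
\end{equation}
The slope $a=s_t/u_t$ drops to zero whenever $u$ reverses its direction. A bound for $s_t$ therefore gives no bound for $u_t$, and the classical theory \cite{Vis}, in which the equation contains an extra term proportional to $u_t$, does not apply.

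Gavioli and Krej\v c\'{\i} \cite{GK1} solved the problem for operators $G=P\circ g$, where $P$ has convex hysteresis loops, and obtained $u_t\in L^q(Q)$ for $q<1+2/N$. They test the time-differentiated equation by functions of $g(u)_t$. The Laplacian then produces error terms containing $|\nabla u|^2$, which are handled by the Gagliardo--Nirenberg inequality and an iteration over exponents. Their proof also needs a fictitious backward time step and an anisotropic embedding theorem. For $h=0$ and Neumann conditions, the same authors replaced the iteration by a single H\"older estimate and reached $q=1+2/N$ in \cite{GK2}, keeping the other ingredients. Their extensions \cite{GK3,GK4} to more general fluxes give $u_t\in L\log L$.

Here we test by a function of $v=u_t$ itself, so that the Laplacian produces no error. Formally, the argument is as follows. We have $(av)_t-\Delta v=h_t$, and between turning points the relation $G=P\circ g$ implies
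\begin{equation}\label{formal}
a_t\ge c|v|-K|s_t|
\end{equation}
with constants $c,K>0$. If $F'=f$, then $(av)_tf(v)=(aF(v))_t+a_t\,(vf(v)-F(v))$. For $f(v)=\sign(v)\log(1+|v|)$, the last factor behaves like $|v|$, and \eqref{formal} contributes essentially $cv^2-K|s_t||v|$. The energy estimate bounds $s_t$ in $L^2(Q)$, hence $v$ is bounded in $L^2(Q)$ as well, and Rellich's theorem supplies the compactness. The discrete form of \eqref{formal} covers the turning points and the first time step, too. No iteration, Gagliardo--Nirenberg inequality, anisotropic embedding, or backward step is needed.

Several ingredients are borrowed. The time discretization, the elliptic barrier, and the use of nonlinear test functions in the differenced equation come from \cite{GK1}. The algebra in Lemma~\ref{lalg} follows \cite[Section~3.4]{GK1} and goes back to Krej\v c\'{\i}'s second order energy inequality \cite[Section~II.4]{Kre}. Our two choices of $f$ occur in \cite{GK2} for $N=2$ and $N=1$, where they are applied to increments of $g(u)$. The uniqueness argument is Hilpert's \cite{Hil}, as in \cite{GK1}. What is new is the slope inequality in Lemma~\ref{lslope} and its use in place of the change of variables. No result of \cite{GK1,GK2,GK3,GK4} is used in the proofs.

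The text is arranged as follows. Section~\ref{sstat} contains the hypotheses and Theorem~\ref{t1}. Bounded time-discrete solutions are constructed in Section~\ref{sdisc} and estimated in Section~\ref{sest}. The passage to the limit and uniqueness are treated in Section~\ref{sproof}.

\section{Statement of the problem}\label{sstat}

The definitions and hypotheses are those of \cite{GK1}. We write $|\cdot|_p$ for the norm in $L^p(\Omega)$ and often omit the variable $x$.

\begin{definition}\label{dpr}
An {\em initial memory} is a function $\lambda\in L^\infty(\Omega\times(0,\infty))$ which is $1$-Lipschitz in its second variable $r$ and vanishes for $r\ge\Lambda$, for some $\Lambda>0$. An {\em input} is a measurable function $u$ with $u(x,\cdot)\in W^{1,1}(0,T)$ and $u(x,0)=\lambda(x,0)$ for a.\,e.\ $x$. Its {\em play} with threshold $r>0$ is the solution $\xi^r(x,\cdot)\in W^{1,1}(0,T)$ of
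\begin{equation}\label{vi}
|u-\xi^r|\le r,\quad \xi^r_t\,(u-\xi^r-\zeta)\ge0\ \mbox{ a.\,e.}\ \ \forall \zeta\in[-r,r],\quad \xi^r(x,0)=\lambda(x,r).
\end{equation}
The {\em Preisach operator} with density $\rho\ge 0$ and offset $\bar G\in\real$ is
\[
G[u](x,t)=\bar G+\int_0^\infty\psi(x,r,\xi^r(x,t))\dd r,\qquad \psi(x,r,\xi)=\int_0^\xi\rho(x,r,y)\dd y .
\]
It is {\em regular} if $\rho$ is integrable and there are positive constants $\rho_1$ and $\rho_0(U)$ such that, for each $U>0$, we have $\rho_0(U)<\rho<\rho_1$ a.\,e.\ in $\Omega\times(0,U)\times(-U,U)$.
\end{definition}

We use the following textbook properties of the play, see \cite[Section~II.1]{Kre} or \cite[Section~2.3]{BS}. Problem \eqref{vi} has a unique solution, and $|\xi^r_t|\le|u_t|$ a.\,e. Two inputs satisfy $\max_t|\xi^r-\tilde\xi^r|\le\max_t|u-\tilde u|$. If $u$ is monotone on $[t',t'']$, then
\begin{equation}\label{mono}
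\xi^r(t)=\min\big\{u(t)+r,\ \max\{\xi^r(t'),\,u(t)-r\}\big\}\quad\mbox{for } t\in[t',t''].
\end{equation}
For inputs bounded by some $U\ge\Lambda$, the plays with $r\ge U$ vanish identically, so that
\begin{equation}\label{lip}
\max_{t}|G[u]-G[\tilde u]|\le\rho_1U\max_{t}|u-\tilde u|\quad\mbox{a.\,e.\ in }\Omega .
\end{equation}
By \eqref{mono}, on an interval of monotonicity of $u(x,\cdot)$ we have $G[u](x,t)=B(u(x,t))$ with a nondecreasing function $B$, which depends on $x$ and on the past. It is called an {\em ascending} or {\em descending branch}, according to the direction of $u$.

\begin{definition}\label{dpc}
A regular Preisach operator $P$ is {\em uniformly counterclockwise convex} on $[-U,U]$ if there is $\beta>0$ such that, for all inputs with values in $[-U,U]$, the function $B(w)-\beta w^2/2$ is convex for each ascending branch $B$, and $B(w)+\beta w^2/2$ is concave for each descending branch $B$.

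A regular Preisach operator $G$ is {\em convexifiable} if for each $U>0$ there are such an operator $P$, a $C^2$ mapping $g$ of $[-U,U]$ onto itself, and positive constants $g_*,g^*,\bar g$ such that
\[
g(0)=0,\qquad g_*\le g'\le g^*,\qquad |g''|\le\bar g,
\]
and $G[u]=P[g(u)]$ for all inputs with values in $[-U,U]$.
\end{definition}

\begin{hypothesis}\label{hyd}
The bounded domain $\Omega$ is of class $C^{1,1}$, and
\begin{gather*}
h\in L^\infty(Q)\cap W^{1,2}(0,T;L^2(\Omega)),\qquad u^0\in W^{2,2}(\Omega),\quad\Delta u^0\in L^\infty(\Omega),\\
b\in W^{1,\infty}(\partial\Omega),\quad b\ge0,\quad b\not\equiv0,\qquad u^*\in (L^\infty\cap W^{1,2})(\partial\Omega\times(0,T)).
\end{gather*}
\end{hypothesis}

\begin{hypothesis}\label{hym}
Put $z_0=\Delta u^0+h(\cdot,0)$. We have $\lambda(\cdot,0)=u^0$, and there are $L>0$ and $r_0\in L^\infty(\Omega)$ such that, almost everywhere,
\begin{align}
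\sqrt{|z_0|}/L&\le r_0\le\Lambda&&\mbox{in }\Omega,\label{c1}\\
\lambda(x,r)&=u^0(x)-r\sign z_0(x)&&\mbox{if } z_0(x)\ne0\mbox{ and } 0\le r\le r_0(x),\label{c2}\\
-\nabla u^0\cdot\nu&=b\,(u^0-u^*(\cdot,0))&&\mbox{on }\partial\Omega.\label{c3}
\end{align}
\end{hypothesis}

Condition \eqref{c2} is stated in \cite{GK1} in terms of $\partial\lambda/\partial r$; we have integrated it in $r$. For $w,\vp\in V:=W^{1,2}(\Omega)$ put
\begin{align*}
A(w,\vp)&=\io\nabla w\cdot\nabla\vp\dd x+\ipo b\,w\vp\dd\sigma,\\
\ell(t;\vp)&=\io h(\cdot,t)\,\vp\dd x+\ipo b\,u^*(\cdot,t)\,\vp\dd\sigma .
\end{align*}
The form $A$ is coercive on $V$ by the Poincar\'e inequality. By a {\em solution} of \eqref{pde}--\eqref{ibc} we mean an input $u\in L^2(0,T;V)$ with $u_t\in L^1(Q)$ and $G[u]_t\in L^2(Q)$ such that, for a.\,e.\ $t$,
\begin{equation}\label{var}
\io G[u]_t\,\vp\dd x+A(u,\vp)=\ell(t;\vp)\quad\forall\vp\in V.
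\end{equation}

\begin{theorem}\label{t1}
Assume Hypotheses~\ref{hyd} and~\ref{hym}, and let $G$ be convexifiable. Then \eqref{pde}--\eqref{ibc} has exactly one solution $u$. It satisfies
\[
u\in L^\infty(Q)\cap L^\infty(0,T;V)\cap L^2(0,T;W^{2,2}(\Omega)),\qquad u_t,\,G[u]_t\in L^2(Q),
\]
and $u_t\in L^3(Q)$ if $N=1$.
\end{theorem}

In particular, $u_t\in L^q(Q)$ for $1\le q\le1+2/N$ in every dimension, so Theorem~\ref{t1} contains \cite[Theorem~1.6]{GK1}.

\section{Time discretization}\label{sdisc}

Let $n\ge1$, $\tau=T/n$, $t_i=i\tau$, and $\ell_i=\ell(t_i;\cdot)$. Starting from $u_0=u^0$ and $\xi^r_0=\lambda(\cdot,r)$, we associate with a sequence $u_1,\dots,u_n$ the functions
\begin{equation}\label{dplay}
\xi^r_i=\min\big\{u_i+r,\ \max\{\xi^r_{i-1},\,u_i-r\}\big\},\qquad s_i=\bar G+\int_0^\infty\psi(\cdot,r,\xi^r_i)\dd r .
\end{equation}
By \eqref{mono} we have $s_i=G[\hat u](\cdot,t_i)$ for $i=0,\dots,n$, where $\hat u$ is the piecewise linear interpolant of the $u_i$ at the nodes $t_i$. For $i=1,\dots,n$ put
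\[
v_i=\frac{u_i-u_{i-1}}{\tau},\qquad z_i=\frac{s_i-s_{i-1}}{\tau}.
\]
The discrete problem is to find $u_1,\dots,u_n\in V$ such that
\begin{equation}\label{disc}
\io z_i\,\vp\dd x+A(u_i,\vp)=\ell_i(\vp)\quad\forall\vp\in V.
\end{equation}
By \eqref{c3} and Green's formula, \eqref{disc} holds also for $i=0$, with $z_0$ from Hypothesis~\ref{hym}. We solve \eqref{disc} between two barriers $\pm W$.

\begin{lemma}\label{lbar}
There is $W\in V\cap L^\infty(\Omega)$ such that $W\ge\Lambda$ and $A(W,\vp)\ge|\ell(t;\vp)|$ for all $t\in[0,T]$ and all nonnegative $\vp\in V$.
\end{lemma}

\begin{proof}
Let $\omega\in V$ solve $A(\omega,\vp)=\io\vp\dd x$ for all $\vp\in V$. Testing by the negative part of $\omega$ gives $\omega\ge0$. Boundedness of $\omega$ is classical, and we recall Stampacchia's argument. Fix $p>2$ with $V\subset L^p(\Omega)$, and for $k\ge0$ let $\mu(k)$ be the measure of $\{\omega>k\}$. Testing by $(\omega-k)^+$ gives $|(\omega-k)^+|_p\le C\mu(k)^{1-1/p}$, whence $(l-k)^p\mu(l)\le C\mu(k)^{p-1}$ for $l>k$. A nonincreasing function $\mu\ge 0$ satisfying such an inequality with $p-1>1$ vanishes for large $k$, see \cite[Chapter~II, Lemma~B.1]{KS}. Now take $W=M(1+\omega)$, where $M$ is a common bound for $\Lambda$, $|h|$, and $|u^*|$.
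\end{proof}

We fix $U=|W|_\infty$, $\rho_*=\rho_0(U)$, and the objects $P,g,\beta,g_*,\bar g$ which Definition~\ref{dpc} assigns to this $U$. From now on, $C$ denotes constants independent of $n$. As long as $|u_i|\le U$, induction in \eqref{dplay} shows that
\begin{equation}\label{range}
|\xi^r_i|\le(U-r)^+,\qquad|u_i-\xi^r_i|\le r .
\end{equation}

\begin{proposition}\label{pex}
Problem \eqref{disc} has a solution with $|u_i|\le W\le U$ for all $i$.
\end{proposition}

\begin{proof}
We have $|u_0|\le\Lambda\le W$. Suppose that $u_0,\dots,u_{i-1}$ have been found. For $|p|\le U$, let $B(x,p)$ be the value of $z_i(x)$ which results from $u_i(x)=p$, and extend $B(x,\cdot)$ by constants outside $[-U,U]$. Then $B$ is bounded, it is continuous and nondecreasing in $p$, and $B(x,u_{i-1}(x))=0$. The functional
\[
w\mapsto\frac12A(w,w)-\ell_i(w)+\io\int_0^{w(x)}B(x,p)\dd p\dd x
\]
is convex, continuous, and coercive on $V$. Its minimizer $u_i$ satisfies \eqref{disc} with $B(\cdot,u_i)$ in place of $z_i$.

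Take $\vp=(u_i-W)^+$. Where $\vp>0$ we have $u_i>u_{i-1}$, hence $B(\cdot,u_i)\ge0$. Therefore $A(u_i,\vp)\le\ell_i(\vp)\le A(W,\vp)$, which means that $A(\vp,\vp)\le0$ and $u_i\le W$. The choice $\vp=(-u_i-W)^+$ gives $u_i\ge-W$ in the same way. Thus $B(\cdot,u_i)=z_i$.
\end{proof}

By \eqref{dplay} and \eqref{range}, the increment $\xi^r_i-\xi^r_{i-1}$ lies between $0$ and $\tau v_i$ and vanishes for $r\ge U$. Hence we can write
\begin{equation}\label{slope}
z_i=a_iv_i\quad\mbox{with}\quad0\le a_i\le\rho_1U,
\end{equation}
where we put $a_i=0$ if $v_i=0$. We extend \eqref{slope} to $i=0$ by setting
\[
a_0=\rho_*r_0,\qquad v_0=z_0/a_0\quad(v_0=0\mbox{ where }z_0=0).
\]
By \eqref{c1}, $v_0$ is well defined and $|v_0|\le L^2\Lambda/\rho_*$.

\section{Estimates independent of the time step}\label{sest}

Let $\dot h_i$ and $\dot u^*_i$ be the difference quotients of $h$ and $u^*$ over $[t_{i-1},t_i]$. Hypothesis~\ref{hyd} gives
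\begin{equation}\label{data}
\tau\sum_{i=1}^n\Big(\io|\dot h_i|^2\dd x+\ipo|\dot u^*_i|^2\dd\sigma\Big)\le C.
\end{equation}

\subsection{Energy estimate}

We test \eqref{disc} by $u_i-u_{i-1}$, sum over $i=1,\dots,k$, and sum by parts on the right:
\[
\tau\sum_{i=1}^k\io z_iv_i\dd x+\frac12A(u_k,u_k)\le\frac12A(u_0,u_0)+\ell_k(u_k)-\ell_0(u_0)-\sum_{i=1}^k(\ell_i-\ell_{i-1})(u_{i-1}).
\]
The right-hand side is bounded by \eqref{data}, since the $u_i$ and their traces are bounded by $U$. By \eqref{slope} we have $z_i^2\le\rho_1U z_iv_i$, and $z_0$ is bounded. Hence
\begin{equation}\label{energy}
\max_{0\le i\le n}\|u_i\|_V^2+\tau\sum_{i=0}^n|z_i|_2^2\le C.
\end{equation}

\subsection{Convexity}

In this subsection $x$ is fixed outside a null set. For $i=1,\dots,n$ put
\[
\tilde a_i=\begin{cases}a_{i-1}&\mbox{if } v_iv_{i-1}>0,\\ 0&\mbox{otherwise.}\end{cases}
\]
So $\tilde a_i$ is the previous slope, reset to zero at a turning point. The discrete form of \eqref{formal} is the following.

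\begin{lemma}\label{lslope}
With $c=\min\{\rho_*/4,\ \beta g_*^2/2\}$ and $K=\bar g/g_*$, we have
\begin{equation}\label{key}
a_i-\tilde a_i\ge\tau\big(c|v_i|-K(|z_i|+|z_{i-1}|)\big),\qquad i=1,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
If $v_i=0$, the left-hand side is zero and there is nothing to prove. By symmetry we may assume that $v_i>0$.

(i) {\em Let $v_{i-1}\le0$ or $i=1$.} Put $m=r_0$ if $i=1$ and $v_0>0$, and $m=0$ otherwise. Then $\tilde a_i=\rho_*m$ and
\[
\xi^r_{i-1}\le u_{i-1}-r+2(r-m)^+\quad\mbox{for all } r>0.
\]
For $m=0$ this is contained in \eqref{range}. For $m=r_0$ it follows from \eqref{c2} and the Lipschitz continuity of $\lambda$. Since $\xi^r_i=\max\{\xi^r_{i-1},u_i-r\}$, and since $\rho\ge\rho_*$ between the curves $\xi^r_{i-1}$ and $\xi^r_i$ by \eqref{range}, we get
\[
\tau z_i\ge\rho_*\int_0^\infty\big(\tau v_i-2(r-m)^+\big)^+\dd r=\rho_*\,\tau v_i\Big(m+\frac{\tau v_i}4\Big).
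\]
That is, $a_i-\tilde a_i\ge\rho_*\tau v_i/4$.

(ii) {\em Let $v_{i-1}>0$ and $i\ge2$.} Put $w_j=g(u_j)$, and for $j=i-1,\,i$ factorize the slope as
\[
a_j=\alpha_j\gamma_j,\qquad\alpha_j=\frac{s_j-s_{j-1}}{w_j-w_{j-1}}\ge0,\qquad\gamma_j=\frac{w_j-w_{j-1}}{u_j-u_{j-1}}\ge g_* .
\]
The input $g(\hat u)$ increases on $[t_{i-2},t_i]$, and $s_j=P[g(\hat u)](t_j)$. Hence $\alpha_{i-1}$ and $\alpha_i$ are slopes of adjacent chords of one ascending branch of $P$. Uniform convexity of this branch and the mean value theorem for $g$ give
\[
\alpha_i-\alpha_{i-1}\ge\frac\beta2(w_i-w_{i-2})\ge\frac\beta2g_*\tau v_i,\qquad|\gamma_i-\gamma_{i-1}|\le\bar g\,\tau(v_i+v_{i-1}).
\]
Moreover, $\alpha_{i-1}(v_i+v_{i-1})\le\alpha_iv_i+\alpha_{i-1}v_{i-1}\le(z_i+z_{i-1})/g_*$. Therefore
\[
a_i-a_{i-1}=(\alpha_i-\alpha_{i-1})\gamma_i+\alpha_{i-1}(\gamma_i-\gamma_{i-1})\ge\frac\beta2g_*^2\,\tau v_i-\frac{\bar g}{g_*}\,\tau(z_i+z_{i-1}).\qedhere
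\]
\end{proof}

Now let $f\in C^1(\real)$ be odd with $0\le f'\le1$, and put
\[
F(v)=\int_0^vf(y)\dd y\ge0,\qquad\Gamma(v)=vf(v)-F(v)\ge0 .
\]

\begin{lemma}\label{lalg}
For $i=1,\dots,n$ we have
\[
(z_i-z_{i-1})f(v_i)\ge a_iF(v_i)-a_{i-1}F(v_{i-1})+(a_i-\tilde a_i)\,\Gamma(v_i).
\]
\end{lemma}

\begin{proof}
If $v_iv_{i-1}\le0$, then $z_{i-1}f(v_i)\le0$. So in all cases $z_{i-1}f(v_i)\le\tilde a_iv_{i-1}f(v_i)$, and the convexity of $F$ yields
\begin{align*}
(z_i-z_{i-1})f(v_i)&\ge(a_i-\tilde a_i)\,v_if(v_i)+\tilde a_i(v_i-v_{i-1})f(v_i)\\
&\ge(a_i-\tilde a_i)\big(\Gamma(v_i)+F(v_i)\big)+\tilde a_i\big(F(v_i)-F(v_{i-1})\big)\\
&=(a_i-\tilde a_i)\,\Gamma(v_i)+a_iF(v_i)-\tilde a_iF(v_{i-1}).
\end{align*}
It remains to note that $\tilde a_i\le a_{i-1}$.
\end{proof}

\subsection{Estimates of the time derivative}

\begin{proposition}\label{ptime}
In every dimension we have
\begin{equation}\label{L2}
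\max_{0\le i\le n}|z_i|_1+\tau\sum_{i=1}^n|v_i|_2^2\le C .
\end{equation}
If $N=1$, then also $\tau\sum_{i=1}^n|v_i|_3^3\le C$.
\end{proposition}

\begin{proof}
Subtract \eqref{disc} at step $i-1$ from \eqref{disc} at step $i\ge1$, and test by $f(v_i)\in V$:
\begin{multline*}
\io(z_i-z_{i-1})f(v_i)\dd x+\tau\io f'(v_i)|\nabla v_i|^2\dd x\\
+\tau\ipo b\,(v_i-\dot u^*_i)f(v_i)\dd\sigma=\tau\io\dot h_if(v_i)\dd x .
\end{multline*}
We have $|f(v_i)|\le|v_i|$ and $(v_i-\dot u_i^*)f(v_i)\ge F(v_i)-F(\dot u_i^*)\ge-\frac12|\dot u_i^*|^2$. We sum over $i=1,\dots,k$ and apply Lemmas~\ref{lslope} and~\ref{lalg}. Using \eqref{data} and the boundedness of $a_0F(v_0)$, we obtain for every $k\le n$ that
\begin{multline}\label{main}
\io a_kF(v_k)\dd x+\tau\sum_{i=1}^k\io\Big(c|v_i|\,\Gamma(v_i)+f'(v_i)|\nabla v_i|^2\Big)\dd x\\
\le C+\tau\sum_{i=1}^k\io\Big(K(|z_i|+|z_{i-1}|)\,\Gamma(v_i)+|\dot h_i||v_i|\Big)\dd x .
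\end{multline}

Choose $f(v)=\sign(v)\log(1+|v|)$. Then $F(v)=(1+|v|)\log(1+|v|)-|v|$ and $\Gamma(v)=|v|-\log(1+|v|)$, so that
\[
F(v)\ge|v|-1,\qquad\tfrac12|v|-1\le\Gamma(v)\le|v| .
\]
In particular, $a_kF(v_k)\ge|z_k|-\rho_1U$, and \eqref{main} implies
\[
|z_k|_1+\frac c2\,\tau\sum_{i=1}^k|v_i|_2^2\le C+\tau\sum_{i=1}^k\io\big(K|z_i|+K|z_{i-1}|+|\dot h_i|+c\big)|v_i|\dd x .
\]
Young's inequality, \eqref{data}, and \eqref{energy} now give \eqref{L2}.

If $N=1$, choose $f(v)=v$, so that $\Gamma(v)=v^2/2$. By \eqref{main}, \eqref{data}, and \eqref{L2},
\[
\tau\sum_{i=1}^n\Big(\frac c2|v_i|_3^3+|\nabla v_i|_2^2\Big)\le C+C\tau\sum_{i=1}^n|v_i|_\infty^2 .
\]
On an interval we have $|v|_\infty^2\le\ve|\nabla v|_2^2+C_\ve|v|_2^2$ for every $\ve>0$. Taking $\ve$ small and using \eqref{L2} once more, we obtain the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{sproof}

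{\em Existence.} Let $\hat u\on$ and $\hat s\on$ be the piecewise linear interpolants of the $u_i$ and $s_i$, and let $\bar u\on=u_i$ on $(t_{i-1},t_i]$. Then \eqref{disc} reads
\begin{equation}\label{interp}
\io\hat s\on_t\vp\dd x+A(\bar u\on,\vp)=\ell(t_i;\vp)\quad\mbox{for } t\in(t_{i-1},t_i),\ \vp\in V.
\end{equation}
By \eqref{energy} and \eqref{L2}, the sequence $\hat u\on$ is bounded in $W^{1,2}(Q)$. By Rellich's theorem, a subsequence converges to some $u$ weakly in $W^{1,2}(Q)$ and strongly in $L^2(Q)$. We apply the elementary inequality
\[
\max_{t}|w|^2\le\frac1T\int_0^T|w|^2\dd t+2\int_0^T|w||w_t|\dd t
\]
to $w=\hat u\on-u$ and integrate over $\Omega$. This shows that $\hat u\on\to u$ in $L^2(\Omega;C[0,T])$. Hence $u(\cdot,0)=u^0$, $|u|\le U$, and $G[\hat u\on]\to G[u]$ in $L^2(Q)$ by \eqref{lip}.

On $(t_{i-1},t_i)$, both $\hat s\on$ and $G[\hat u\on]$ lie between $s_{i-1}$ and $s_i$, so that
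\[
|\hat s\on-G[\hat u\on]|\le\tau|z_i|,\qquad|\bar u\on-\hat u\on|\le\tau|v_i| .
\]
By \eqref{energy} and \eqref{L2}, we conclude that $\hat s\on\to G[u]$ and $\bar u\on\to u$ in $L^2(Q)$. The bounds \eqref{energy} then imply that $\hat s\on_t\to G[u]_t$ weakly in $L^2(Q)$ and $\bar u\on\to u$ weakly-star in $L^\infty(0,T;V)$. The data $h$ and $u^*$ are continuous in time with values in $L^2$, so we can pass to the limit in \eqref{interp} and obtain \eqref{var}. For $N=1$, Proposition~\ref{ptime} also gives $u_t\in L^3(Q)$.

\medskip\noindent
{\em Space regularity.} On a bounded $C^{1,1}$ domain, the weak solution of the Neumann problem $w-\Delta w=f_1$, $\nabla w\cdot\nu=f_2$ satisfies
\[
\|w\|_{W^{2,2}(\Omega)}\le C\big(|f_1|_2+\|f_2\|_{W^{1/2,2}(\partial\Omega)}\big),
\]
see \cite[Section~2.4.2]{Gri}. We apply this to $w=u(\cdot,t)$ with $f_1=u+h-G[u]_t$ and $f_2=b\,(u^*-u)$. Since $b$ is Lipschitz continuous, both norms on the right are square integrable in time. Thus $u\in L^2(0,T;W^{2,2}(\Omega))$.

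\medskip\noindent
{\em Uniqueness.} Let $u,\tilde u$ be two solutions with plays $\xi^r,\tilde\xi^r$, and let $\sign0=0$. We test the difference of their equations by $\max\{-1,\min\{(u-\tilde u)/\ve,1\}\}$. The term with $A$ is nonnegative, and as $\ve\to0$ we get
\begin{equation}\label{sgn}
\io(G[u]-G[\tilde u])_t\sign(u-\tilde u)\dd x\le0\quad\mbox{for a.\,e.\ }t .
\end{equation}
Fix $x$ and $r$ outside a null set. The function $\psi=\psi(x,r,\cdot)$ is Lipschitz continuous and strictly increasing. At almost every time at which $\psi(\xi^r)_t>0$, we have $\xi^r_t>0$. Then \eqref{vi} gives $u-\xi^r=r\ge\tilde u-\tilde\xi^r$, that is, $u-\tilde u\ge\xi^r-\tilde\xi^r$. If $\psi(\xi^r)_t<0$, the opposite inequality holds. Hence
\[
\psi(\xi^r)_t\,\big(\sign(u-\tilde u)-\sign(\xi^r-\tilde\xi^r)\big)\ge0 .
\]
We exchange $u$ with $\tilde u$ and add the two inequalities. For $D^r=\psi(\xi^r)-\psi(\tilde\xi^r)$ this gives Hilpert's inequality
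\[
D^r_t\sign(u-\tilde u)\ge D^r_t\sign(\xi^r-\tilde\xi^r)=|D^r|_t .
\]
For fixed $x$, only a bounded set of thresholds $r$ contributes, and $|D^r_t|\le\rho_1(|u_t|+|\tilde u_t|)$. We may thus integrate in $r$ and $t$, and then in $x$. As $D^r=0$ at $t=0$, it follows from \eqref{sgn} that $\io\int_0^\infty|D^r(x,t)|\dd r\dd x\le0$ for every $t$. So $\xi^r=\tilde\xi^r$, and hence $|u-\tilde u|\le2r$, for a.\,e.\ $x$ and $r$. Letting $r\to0$ we obtain $u=\tilde u$. \qed

\begin{remark}
Convexifiability was used only in case (ii) of Lemma~\ref{lslope}. Theorem~\ref{t1} therefore holds also for every regular $G$, convexifiable or not, whose density is Lipschitz continuous in $y\in(-U,U)$ with a constant $\rho_2$ independent of $x$ and of $r\in(0,U)$. Indeed, in case (ii) the branch of $G$ on $[u_{i-2},u_i]$ satisfies $B'(p)=\int_0^{m(p)}\rho(r,p-r)\dd r$ a.\,e., where $m(p)$ is the least root $r$ of $r+\xi^r_{i-2}=p$. By \eqref{dplay}, the function $r\mapsto r+\xi^r_{i-2}$ is nondecreasing and $2$-Lipschitz. For a.\,e.\ $p<p'$ we thus have $m(p')-m(p)\ge(p'-p)/2$ and
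\[
B'(p')-B'(p)\ge\frac{\rho_*}2(p'-p)-\rho_2\,m(p)(p'-p)\ge\frac{\rho_*}2(p'-p)-\frac{\rho_2}{\rho_*}(s_i-s_{i-2}).
\]
Averaging over $p\in(u_{i-2},u_{i-1})$ and $p'\in(u_{i-1},u_i)$ gives \eqref{key} with $c=\rho_*/4$ and $K=\rho_2/\rho_*$.
\end{remark}

\end{document}
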